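\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\spr}{\operatorname{spr}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{No Polynomial Isolating Family for Matroid Intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Near-minimum circuits of regular matroids were first counted in order to derandomize the Isolation Lemma. The outcome was a list of $m^{O(\log m)}$ weight functions, with values at most $m^{O(\log m)}$, that isolates a vertex of every $0/1$ polytope in $\R^m$ with totally unimodular faces, and in particular a common basis of any two matroids that have one. We prove that these bounds cannot be made polynomial, even non-constructively.
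\begin{itemize}
\item If $N$ integer weight functions bounded by $R$ isolate for every instance of matroid intersection on $m$ elements, then
\[
NR\ \ge\ m^{\Omega\left(\sqrt{\log\log m/\log\log\log m}\right)}.
\]
\item If $N$ and $R$ are polynomial in $m$, there is one instance in which each of the $N$ functions has $2^{m^{1-o(1)}}$ optimal common bases. One of the two matroids is a partition matroid.
\end{itemize}
Thus isolation with polynomial weights needs $\omega(\log m)$ random bits for general matroids, whereas $O(\log m)$ bits suffice non-uniformly for representable ones. No bound on near-minimum circuits, and no other argument that uses only total unimodularity of the faces, can give a full black-box derandomization.
\end{abstract}

\section{Introduction}

The Isolation Lemma of Mulmuley, Vazirani, and Vazirani~\cite{MVV} says that independent uniform weights from $\{1,\dots,2m\}$ make the optimum of any nonempty set system on $m$ elements unique with probability at least $1/2$. A black-box derandomization replaces the random weights by a fixed list. Such a list is an \emph{isolating family} for a class of set systems if every system in the class has a unique optimum under some function in the list. One wants both the length $N$ of the list and the largest absolute weight $R$ to be polynomial in $m$. For arbitrary set systems this is impossible~\cite{CRS,AM}, so structure has to be used.

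Fenner, Gurjar, and Thierauf~\cite{FGT} achieved $N,R=m^{O(\log m)}$ for bipartite perfect matchings. Gurjar and Thierauf~\cite{GT} obtained the same bounds for the common bases of two matroids, and their weights work whether or not the matroids are representable. Gurjar, Thierauf, and Vishnoi~\cite{GTV} found the property behind both results. A polytope has \emph{totally unimodular faces} if each face is parallel to the kernel of a totally unimodular matrix. They gave one family with $N,R=m^{O(\log m)}$ that isolates a vertex of every $0/1$ polytope of this kind.

Their proof attaches a regular matroid to the current optimal face and eliminates its near-minimum circuits with a new layer of weights. It therefore needs a polynomial bound on the number of such circuits. The counting question has since been settled. Gurjar and Vishnoi~\cite{GV} bounded the number of $\alpha$-approximate minimum circuits by $m^{O(\alpha^2)}$. Chandrasekaran, Chekuri, and Zhu~\cite{CCZ} reached $m^{O(\alpha)}$ by analyzing random deletion; see also Streit~\cite{Streit}. The isolating family, however, has remained quasi-polynomial. This leaves two questions.
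\begin{enumerate}
\item Can a better use of the circuit structure of regular matroids give a polynomial isolating family for polytopes with totally unimodular faces?
\item Setting explicitness aside, does such a family exist at least for matroid intersection?
\end{enumerate}
There is some reason to expect positive answers. A single matroid is isolated by the single function with values $1,\dots,m$. For pairs of representable matroids, a polynomial family exists by a union bound. We show that both answers are nevertheless negative.

\subsection{Our Results}

We maximize weights; for minimization, negate them. Logarithms have base two, and we put
\[
A=A(m):=\left\lfloor\sqrt{\frac{\log\log m}{\log\log\log m}}\right\rfloor .
\]

\begin{theorem}\label{thm:main}
Fix $0<\delta\le1/2$ and let $m$ be sufficiently large. Let $\cW$ be a family of $N$ functions from $[m]$ to $\{-R,\dots,R\}$, where $N,R\ge1$ and
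\[
NR\le m^{\delta A/40}.
\]
Then there are a matroid and a partition matroid on $[m]$ that have at least $2^{m^{1-\delta}}$ maximum-weight common bases under every $w\in\cW$.
\end{theorem}

Nothing is assumed about how $\cW$ is produced. Since $A\to\infty$, the theorem applies to polynomial $N$ and $R$ for every fixed $\delta$. The common base polytope has totally unimodular faces~\cite{GT,GTV}, so taking $\delta=1/2$ answers both questions.

\begin{corollary}\label{cor:tu}
For large $m$, every isolating family for matroid intersection on $m$ elements has $NR>m^{A/80}$. The same holds for $0/1$ polytopes in $\R^m$ with totally unimodular faces.
\end{corollary}

\begin{corollary}\label{cor:bits}
Consider randomized procedures that are given only $m$ and output polynomially bounded integer weights.
\begin{enumerate}
\item To isolate with positive probability for every pair of matroids with a common basis, such a procedure needs $\Omega(A\log m)$ random bits.
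\item For pairs of representable matroids, there is a non-uniform procedure that does so with $O(\log m)$ random bits.
\end{enumerate}
\end{corollary}

\paragraph{The role of circuit counting.}
Every face of the polytope in Theorem~\ref{thm:main} defines a regular matroid, and so obeys the $m^{O(\alpha)}$ bound of~\cite{CCZ}. A polynomial isolating family for bipartite matching or linear matroid intersection must therefore rely on more than the regularity of each face separately.

\paragraph{Extensions and discussion.}
The theorem is not known to be tight. The optimal exponent of $m$ lies between $\Omega(A)$ and $O(\log m)$, and we do not determine it. By Corollary~\ref{cor:bits}, the theorem cannot hold with representable matroids, so it does not rule out an explicit polynomial family for linear matroid intersection.

\subsection{Overview of Techniques and AI Disclosure}

We build the instance by recursion. Each step passes to a smaller ground set, on which every weight function induces a new one. Progress is measured by the size of the family times the range of its values. A step reduces this product by some factor $G$ and loses only a factor $G^{O(1/A)}$ in the number of elements and in the number of functions that are dealt with. The recursion ends when the weights are constant, at which point all bases tie.

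\paragraph{Differencing.}
Suppose the level sets of the functions are approximated by fewer than $\frac14\log m$ sets. Nearly all elements can then be coupled with a partner that none of these sets distinguishes from them. Replacing each couple by its difference makes most values of every function small. The idea of repeated differencing comes from Karmarkar and Karp~\cite{KK}.

\paragraph{Switching.}
Otherwise the level sets are diverse, and a large part of the family falls into small, well-separated clusters. This step is in the spirit of metric Ramsey theory~\cite{BLMN}. We recurse on every cluster, using the \emph{same} elements each time, and merge the resulting matroids into one. Further elements act as a switch, which each function is led by its own weights to set to its own cluster. The construction adapts the idea of Balcan and Harvey~\cite{BH} that rank constraints on far-apart sets can be imposed independently. Here each planted set carries a whole matroid.

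\paragraph{Order statistics.}
The switch holds only if no single element gains enough from leaving it. We certify this with Frank's weight splitting~\cite{Frank}, and we need bounds on all coordinates, not just most. Removing the exceptions by taking medians of $\log m$ elements would cost more than differencing gains. Instead we test for diversity at every scale. If there is none, a chaining argument in the style of Dudley~\cite{Dudley} shows that groups of $(\log\log m)^{O(1)}$ elements suffice.

\paragraph{AI Disclosure.}
The proofs and the text of this manuscript were produced by an AI model.

\paragraph{Other related work.}
The lower bounds of Chari, Rohatgi, and Srinivasan~\cite{CRS} concern unrestricted set systems. We know of no earlier superpolynomial bound for matroid intersection or for totally unimodular faces. Svensson and Tarnawski~\cite{ST} gave quasi-polynomial isolation for matchings in general graphs. Methods that inspect the instance are outside the scope of Theorem~\ref{thm:main}. These include the adaptive search-to-decision reduction of Ghosh, Gurjar, and Raj~\cite{GGR} and the catalytic algorithm of Agarwala, Alekseev, and Vinciguerra~\cite{AAV}.

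\subsection{Paper Organization}

Section~\ref{sec:prelim} fixes notation and parameters. Section~\ref{sec:gadgets} gives three matroid constructions. Section~\ref{sec:families} proves the dichotomy between coverable and separated families, and Section~\ref{sec:reductions} turns each outcome into a reduction. Section~\ref{sec:proof} runs the induction.

\section{Preliminaries}\label{sec:prelim}

\subsection{Matroids, Ties, and Prices}

We use standard matroid terminology~\cite{Oxley}. The nullity of a set $I$ in a matroid $M$ is $\nu_M(I)=|I|-r_M(I)$. For an integer $a\ge0$, the sets of nullity at most $a$ are the independent sets of a matroid, called an elongation of $M$.

An \emph{instance} on $E$ is an ordered pair of matroids on $E$ that have a common basis. The \emph{spread} of $w\in\R^E$ is $\spr(w):=\max w-\min w$. Families of weight functions are indexed, so repeated members are counted separately. Throughout, $T:=2^{m^{1-\delta}}$.

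\begin{definition}[Tie]
An instance $(M_1,M_2)$ \emph{ties $w$ at price $\pi$} if $w=w^1+w^2$ for real vectors $w^1,w^2$ such that $\spr(w^1)\le\pi$ and at least $T$ sets are both a maximum $w^1$-weight basis of $M_1$ and a maximum $w^2$-weight basis of $M_2$.
\end{definition}

Each of these $T$ sets is a maximum $w$-weight common basis. Since bases have equal size, adding a constant to $w$ preserves ties and prices. For the same reason we may always assume $0\le w^1\le\pi$.

For $U\subseteq E$ and nonempty $\Gamma\subseteq E$, write $\mu(U)=|U|/|E|$ and $\mu_\Gamma(U)=|U\cap\Gamma|/|\Gamma|$. If $\Gamma$ is a uniformly random $\kappa$-subset of $E$, Hoeffding's inequality~\cite{Hoeffding} gives
\begin{equation}\label{eq:hoeffding}
\Pr\big[\,|\mu_\Gamma(U)-\mu(U)|>\varepsilon\,\big]\le2e^{-2\kappa\varepsilon^2}.
\end{equation}

\subsection{Parameters}

A \emph{scale} is a number $32^{-j}$ with $j$ a positive integer. Let
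\[
L:=\log m,\qquad K:=\log L,\qquad \theta:=\frac{15}{A},\qquad \tau:=32^{-\lfloor K/(15A)\rfloor},
\]
and let $\varphi$ be the largest scale that is at most $L^{-27}$. Since $A^2\log K\le K$, we have $\log(1/\tau)\ge\frac13A\log K-5$. Hence, for large $m$,
\begin{equation}\label{eq:parameters}
\tau^{-3A}\le L,\qquad \tau\le32^{-A},\qquad \tau\le K^{-10},\qquad (14\tau)^\theta\le K^{-4}.
\end{equation}
We assume throughout that $m$ is large. Every ground set has at most $m$ elements, and every weight family has at most $m^A$ members.

\section{Three Matroid Constructions}\label{sec:gadgets}

This section shows how ties on a derived ground set lift to the original one. The first two constructions are standard, and we verify how they affect prices.

\subsection{Differences}

Given disjoint couples $(e_v,e'_v)$, $v\in V$, of elements of $E$, define $\partial w\in\R^V$ by $\partial w(v):=w(e_v)-w(e'_v)$.

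\begin{lemma}\label{lem:difference}
Let $Q$ be the partition matroid on $E$ whose bases consist of one element from each couple. For every instance $(M_1,M_2)$ on $V$ there is an instance $(M,Q)$ on $E$ with the following property. If $(M_1,M_2)$ ties $\partial w$ at price $\pi$, then $(M,Q)$ ties $w$ at price $\pi+2\spr(w)$.
\end{lemma}

\begin{proof}
Let $M$ be the direct sum of a copy of $M_1$ on the elements $e_v$, a copy of the dual $M_2^*$ on the elements $e'_v$, and loops on the uncoupled elements. The common bases of $M$ and $Q$ are the sets
\[
\widetilde X=\{e_v:v\in X\}\cup\{e'_v:v\notin X\},
\]
where $X$ is a common basis of $M_1$ and $M_2$.

Let $\partial w=u^1+u^2$ witness the tie, with $0\le u^1\le\pi$. Put $w^1(e_v)=u^1(v)$ and $w^1(e'_v)=-u^2(v)$, put $w^1=0$ on the loops, and let $w^2=w-w^1$. Then $w^2(e_v)=w^2(e'_v)$, so all bases of $Q$ have the same $w^2$-weight. If $X$ is optimal for $u^1$ in $M_1$ and for $u^2$ in $M_2$, then $\widetilde X$ is optimal for $w^1$ in $M$. Finally $-u^2=u^1-\partial w$, so all values of $w^1$ lie in $[-\spr(w),\pi+\spr(w)]$.
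\end{proof}

\subsection{Order Statistics}

Given disjoint sets $\Gamma_v\subseteq E$ and integers $1\le\ell_v\le|\Gamma_v|$ for $v\in V$, let $\widehat w(v)$ be the $\ell_v$-th largest value of $w$ on $\Gamma_v$.

\begin{lemma}\label{lem:order}
For every instance on $V$ there is an instance on $E$ that ties $w$ at price $\pi$ whenever the former ties $\widehat w$ at price $\pi$.
\end{lemma}

\begin{proof}
Call $X\subseteq\bigcup_v\Gamma_v$ a \emph{lift} of $B\subseteq V$ if $|X\cap\Gamma_v|$ equals $\ell_v$ for $v\in B$ and $\ell_v-1$ for $v\notin B$. We check that the lifts of the bases of a matroid satisfy basis exchange. Let $X,X'$ lift the bases $B,B'$, and let $x\in(X\setminus X')\cap\Gamma_v$. If $X'\setminus X$ meets $\Gamma_v$, exchange within $\Gamma_v$. Otherwise $v\in B\setminus B'$. Choose $v'\in B'\setminus B$ such that $B-v+v'$ is a basis, and replace $x$ by an element of $(X'\setminus X)\cap\Gamma_{v'}$.

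Lift both matroids. If $\widehat w=u^1+u^2$ witnesses a tie, let $w^1$ equal $u^1(v)$ on $\Gamma_v$ and any value of $u^1$ outside the groups. Let $w^2=w-w^1$. For $c\in\{1,2\}$, a lift of $B$ of largest $w^c$-weight is obtained by taking the $w$-heaviest elements of each group. Its weight is $u^c(B)$ plus a constant independent of $B$. Hence the $T$ optimal sets have distinct lifts that are optimal in both matroids.
\end{proof}

\subsection{The Switch}

The next lemma places any number of unrelated matroids on the same set $P$. The weights on a second set $S$ decide which of them is in force.

\begin{lemma}\label{lem:switch}
Let $S$ and $P$ be disjoint, with $|P|=2r\ge2$. Let $(M_1,Q),\dots,(M_k,Q)$ be instances of rank $r$ on $P$, where $k\ge2$. Let $d\ge r$ be real, let $b$ be an integer, and let $Z_1,\dots,Z_k\subseteq S$ satisfy
\[
b-2d\le|Z_i|\le b+d\qquad\text{and}\qquad|Z_i\sd Z_j|>31d\quad(i\ne j).
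\]
There is an instance on $S\cup P$ that ties $w$ at price $\spr(w|_S)$ whenever, for some $i\in[k]$, $t\in\R$, and $\pi\ge0$,
\begin{enumerate}
\item $(M_i,Q)$ ties $w|_P$ at price $\pi$;
\item at least $b-4d$ elements of $Z_i$ have weight at least $t+\pi$; and
\item at most $d$ elements of $S\setminus Z_i$ have weight greater than $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $a:=\lfloor b-4d\rfloor$, so that $4d\le b-a\le5d$. The hypotheses give $|Z_j\setminus Z_i|>14d$ for $i\ne j$. Consequently $1\le a\le|Z_i|$ and $b-a\le|S\setminus Z_i|$. For $I\subseteq S\cup P$ define
\[
f_i(I):=|I\cap Z_i|+\nu_{M_i}(I\cap P).
\]
This is the nullity function of $M_i$ extended by loops on $Z_i$ and coloops on $S\setminus Z_i$. Thus $f_i(I)\le a$ defines a matroid. Declare $I$ independent in $M$ if $|I|\le b+r$ and $f_i(I)\le a$ for all $i$.

For $i\ne j$ we have $|Z_i\cap Z_j|<b-14d$. Nullities in $M_i$ and $M_j$ are at most $r$. So every set $I$ with $|I|\le b+r$ satisfies
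\begin{equation}\label{eq:exclusive}
f_i(I)+f_j(I)\le|I|+|Z_i\cap Z_j|+2r<2b-11d<2a.
\end{equation}
Let $I,J$ be independent with $|I|<|J|$. By~\eqref{eq:exclusive}, at most one index $i$ has $f_i(I)=a$. If there is one, augment $I$ from $J$ in the matroid defined by $f_i\le a$. If there is none, add any element of $J\setminus I$. Each $f_j$ grows by at most one, so the new set is independent. Hence $M$ is a matroid.

The second matroid $M'$ is the direct sum of $Q$ and the uniform matroid of rank $b$ on $S$. Let $Y$ consist of $a$ elements of $Z_i$ and $b-a$ elements of $S\setminus Z_i$, and let $X$ be a common basis of $M_i$ and $Q$. Then $|Y\cup X|=b+r$ and $f_i(Y\cup X)=a$. By~\eqref{eq:exclusive}, $Y\cup X$ is a common basis of $M$ and $M'$.

Now let $w$ satisfy the three conditions. Choose $Y$ to consist of the $a$ heaviest elements of $Z_i$ and the $b-a$ heaviest elements of $S\setminus Z_i$. Let $y$ and $y'$ be the least weights in these two parts, respectively. Conditions 2 and 3 give $y\ge t+\pi$ and $y'\le t$. Thus $\lambda:=y-y'$ satisfies $\pi\le\lambda\le\spr(w|_S)$. Let $w|_P=u^1+u^2$ witness Condition 1, with $0\le u^1\le\pi$. Define $w^1$ to be $\lambda$ on $Z_i$, zero on $S\setminus Z_i$, and $u^1$ on $P$. Then $\spr(w^1)\le\lambda$. Put $w^2=w-w^1$.

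Let $X$ be any of the $T$ sets given by Condition 1. We have $w^2\ge y'$ on $Y$ and $w^2\le y'$ on $S\setminus Y$, so $Y\cup X$ is optimal for $w^2$ in $M'$. Let $I$ be independent in $M$, and put $\nu=\nu_{M_i}(I\cap P)$. Deleting $\nu$ elements makes $I\cap P$ independent in $M_i$, so
\[
w^1(I)\le\lambda(a-\nu)+u^1(X)+\pi\nu\le\lambda a+u^1(X)=w^1(Y\cup X).
\]
Hence $Y\cup X$ is also optimal for $w^1$ in $M$.
\end{proof}

\section{Covering and Separating Weight Families}\label{sec:families}

In this section and the next, $\cX$ is a nonempty family of integer weight functions on an $n$-element set $E$, with values in $[0,D]$ for a positive integer $D$.

\subsection{Thresholds}

The switch needs thresholds that few weights come close to. The following form of the Hardy--Littlewood maximal inequality supplies them at all distances at once.

\begin{lemma}\label{lem:threshold}
For every $w\in\cX$, scale $\sigma$, and $i\in[1/\sigma]$, there is $t\in[(i-1)\sigma D,i\sigma D]$ such that
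\[
\mu\big(\{e:|w(e)-t|<hD\}\big)\le4h/\sigma\qquad\text{for all }h>0.
\]
\end{lemma}

\begin{proof}
Otherwise the given closed interval is covered by open intervals $I$ with $\mu(w^{-1}(I))>2|I|/(\sigma D)$. In a minimal finite subcover, no point lies in three intervals, so the left sides sum to at most $2$. The lengths sum to at least $\sigma D$, so the right sides sum to at least $2$. This is a contradiction.
\end{proof}

Fix such a threshold $t_{\sigma,i}(w)$ and let $U_{\sigma,i}(w):=\{e:w(e)>t_{\sigma,i}(w)\}$. These choices are kept when we pass to a subfamily. For $0\le y\le y'\le D$, counting the grid intervals inside $[y,y')$ gives
\begin{equation}\label{eq:grid}
y'-y\le\big(2+|\{i:y\le t_{\sigma,i}(w)<y'\}|\big)\,\sigma D.
\end{equation}

\subsection{The Dichotomy}

\begin{definition}[Coverable Family]
The family $\cX$ is \emph{$\sigma$-coverable} if, for every $i\in[1/\sigma]$ and every scale $\rho\le\sigma$, there is a collection $\cN_{i,\rho}$ of at most $\rho^{-A}$ subsets of $E$ such that each $w\in\cX$ has $\mu(U_{\sigma,i}(w)\sd Z)\le2\rho$ for some $Z\in\cN_{i,\rho}$.
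\end{definition}

\begin{definition}[Separation]
A \emph{$\sigma$-separation} of $\cX$ consists of an index $i\in[1/\sigma]$, a scale $\rho\le\sigma$, a real $q\ge1/\rho$, sets $Z_1,\dots,Z_k\subseteq E$, and disjoint nonempty subfamilies $\cC_1,\dots,\cC_k$ of $\cX$. With $d:=\rho n/32$, we require:
\begin{enumerate}
\item $|Z_s\sd Z_{s'}|>32d$ and $\big||Z_s|-|Z_{s'}|\big|\le d$ for $s\ne s'$;
\item $|U_{\sigma,i}(w)\sd Z_s|\le d$ for all $w\in\cC_s$; and
\item $|\cC_s|\le q^{-A}|\cX|$ for all $s$, while $\sum_s|\cC_s|\ge q^{-5}|\cX|$.
\end{enumerate}
\end{definition}

The third property implies $k\ge2$ and $q^A\le|\cX|$.

\begin{lemma}\label{lem:dichotomy}
For every scale $\sigma\le\tau$, either $\cX$ has a $\sigma$-coverable subfamily of size at least $|\cX|/2$, or $\cX$ has a $\sigma$-separation.
\end{lemma}

\begin{proof}
Write $\sigma=32^{-j_0}$. By~\eqref{eq:parameters}, $j_0\ge A$. Each index $i$ gives a pseudometric $\mu(U_{\sigma,i}(w)\sd U_{\sigma,i}(w'))$ on $\cX$. Let $B_i(w,\rho)$ denote its closed balls, and define
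\[
x_i(w,j):=\log_{32}\frac{|\cX|}{|B_i(w,32^{-j})|}\qquad(j\ge j_0).
\]

Suppose at least half of the members satisfy $x_i(w,j)\le Aj$ for all $i$ and $j$. Given $i$ and $\rho\le\sigma$, take a maximal set of such members at pairwise distances greater than $2\rho$. Their balls of radius $\rho$ are disjoint and have size at least $\rho^A|\cX|$, so there are at most $\rho^{-A}$ of them. Their level sets form $\cN_{i,\rho}$. This is the first outcome.

Otherwise, for more than half of the members $w$, we can fix $i$ with $x_i(w,j)>Aj$ for some $j$. Choose $j\ge j_0$ to maximize $x_i(w,j)/j$, which is possible because the numerator is bounded. With $x:=\lfloor x_i(w,j)\rfloor$, we get
\begin{equation}\label{eq:growth}
x\ge Aj\qquad\text{and}\qquad x_i(w,j+1)\le(x+1)(1+1/j)\le x+x/A+2.
\end{equation}
The \emph{type} of $w$ is the tuple $\big(i,j,x,\lfloor32^{j+1}\mu(U_{\sigma,i}(w))\rfloor\big)$. Put $q_x:=32^{x/A}$, so that $q_x\ge32^j\ge1/\sigma$. For a given $x$ there are at most $q_x$ choices of $i$, and at most $64q_x$ choices of $j$ and the last entry together. Moreover,
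\[
\sum_{x\ge Aj_0}64q_x^2\cdot q_x^{-3}\le128A\sigma<\frac12 .
\]
So some type has at least $q^{-3}|\cX|$ members, where $q=q_x$.

Let $\rho=32^{-j}$ for this type, and take a maximal set $w_1,\dots,w_k$ of its members at pairwise distances greater than $\rho$. Their balls of radius $\rho$ cover the type and have size at most $q^{-A}|\cX|$ each. Hence $k\ge q^{A-3}$. Set $Z_s:=U_{\sigma,i}(w_s)$ and $\cC_s:=B_i(w_s,\rho/32)$. These subfamilies are disjoint and have size at most $q^{-A}|\cX|$, and the first two properties hold by construction. By~\eqref{eq:growth}, $|\cC_s|\ge q^{-A-1}|\cX|/1024$. Therefore $\sum_s|\cC_s|\ge q^{-4}|\cX|/1024\ge q^{-5}|\cX|$.
\end{proof}

Call a $\sigma$-separation of a family \emph{usable} if $\sigma\le\tau$ and, in addition, $\rho\le1/L$ or the family is $\varphi$-coverable.

\begin{corollary}\label{cor:dichotomy}
The family $\cX$ has a $\tau$-coverable subfamily of size at least $|\cX|/4$, or a subfamily of size at least $|\cX|/2$ with a usable separation.
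\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:dichotomy} with $\sigma=\varphi$. A resulting separation is usable because $\rho\le\varphi\le1/L\le\tau$. If the result is a $\varphi$-coverable subfamily, apply the lemma to it with $\sigma=\tau$.
\end{proof}

\subsection{Small Representative Groups}

\begin{lemma}\label{lem:groups}
Let $\sigma\le\tau$ be a scale, let $0<\varepsilon<1$, and let $\kappa\le n$ be a positive integer. Assume that
\begin{enumerate}
\item $\kappa\varepsilon^2\ge L^2$; or
\item $\cX$ is $\sigma$-coverable, $\sigma\ge\varphi$, and $K^3/\varepsilon^2\le\kappa\le\sigma^{-1/3}$.
\end{enumerate}
Then there are at least $n/(4\kappa)$ disjoint $\kappa$-subsets $\Gamma$ of $E$ such that $|\mu_\Gamma(U)-\mu(U)|\le\varepsilon$ for all sets $U=U_{\sigma,i}(w)$ with $w\in\cX$ and $i\in[1/\sigma]$.
\end{lemma}

\begin{proof}
It is enough to show that a uniformly random $\kappa$-subset has the property with probability at least $1/2$. Indeed, we can then cut a random ordering of $E$ into $\lfloor n/\kappa\rfloor$ blocks of size $\kappa$ and take expectations.

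Under the first assumption, apply~\eqref{eq:hoeffding} and a union bound to the at most $(n+1)|\cX|\le2^{(A+2)L}$ distinct sets $U$.

Under the second, let $J=\lceil K\rceil$ and $\rho_s=\sigma^{2^s}$ for $0\le s\le J$. The collections $\cN_{i,\rho_0}$ contain at most $\sigma^{-A-1}\le2^{K^2}$ sets altogether. By~\eqref{eq:hoeffding}, with probability at least $3/4$ each such set $Z$ has $|\mu_\Gamma(Z)-\mu(Z)|\le\varepsilon/2$.

For $s<J$, a \emph{link of level $s$} is a set $Z\sd Z'$ of density at most $4\rho_s$, where $Z\in\cN_{i,\rho_s}$ and $Z'\in\cN_{i,\rho_{s+1}}$ for some $i$. There are at most $\sigma^{-1}\rho_s^{-3A}\le\rho_s^{-4A}$ such links. Since $4\kappa\le\rho_s^{-1/2}$, a given one contains $10A$ elements of $\Gamma$ with probability at most
\[
\binom{\kappa}{10A}(4\rho_s)^{10A}\le(4\kappa\rho_s)^{10A}\le\rho_s^{5A}.
\]
As $\sum_s\rho_s^A<1/4$, with probability at least $3/4$ every link contains fewer than $10A$ elements of $\Gamma$.

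Suppose both events occur. Given $U=U_{\sigma,i}(w)$, choose $Z^s\in\cN_{i,\rho_s}$ with $\mu(U\sd Z^s)\le2\rho_s$. Since $2\rho_J<1/m$, we have $Z^J=U$. Each $Z^s\sd Z^{s+1}$ is a link, so
\[
|\mu_\Gamma(U)-\mu(U)|\le\mu_\Gamma(U\sd Z^0)+\frac\varepsilon2+\mu(U\sd Z^0)\le\frac{10AJ}{\kappa}+\frac\varepsilon2+2\sigma\le\varepsilon .
\]
The last step uses $\kappa\ge K^3/\varepsilon^2$ and $\sigma\le\kappa^{-3}$.
\end{proof}

\section{Shrinking the Weights or the Family}\label{sec:reductions}

We now turn each outcome of Corollary~\ref{cor:dichotomy} into a reduction.

\subsection{Coverable Families}

The first lemma makes most values small, and the second removes the exceptions.

\begin{lemma}\label{lem:couple}
Suppose $\cX$ is $\tau$-coverable and $n\ge\sqrt m$. There are at least $n/4$ disjoint couples in $E$ such that every $w\in\cX$ has $|\partial w|\le2\tau D$ on all but an $8\tau$ fraction of them.
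\end{lemma}

\begin{proof}
By~\eqref{eq:parameters}, the collections $\cN_{i,\tau^2}$ contain at most $\tau^{-2A-1}\le L/4$ sets altogether. Their Venn diagram has at most $m^{1/4}$ cells. Form couples within cells, leaving at most one element of each cell unused. This gives at least $n/4$ couples.

Fix $w$. Each of its $1/\tau$ level sets differs from its approximation in at most $2\tau^2n$ elements. So at most $2\tau n$ couples contain an element on which some approximation is wrong. In every other couple, both elements lie on the same side of each threshold $t_{\tau,i}(w)$. Now apply~\eqref{eq:grid}.
\end{proof}

\begin{lemma}\label{lem:median}
Suppose $\cX$ is $\tau$-coverable, $n\ge\sqrt m/4$, and every $w\in\cX$ has $|w-D/2|\le\tau D$ on all but an $8\tau$ fraction of $E$. There are at least $4n/K^4$ disjoint groups of odd size such that, for every $w\in\cX$, the vector $\widehat w$ of group medians has spread at most $7\tau D$.
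\end{lemma}

\begin{proof}
Apply the second case of Lemma~\ref{lem:groups} with $\sigma=\tau$, $\varepsilon=1/10$, and $\kappa=2\lceil50K^3\rceil+1$. It gives at least $n/(4\kappa)\ge4n/K^4$ groups. Fix $w$. By~\eqref{eq:grid}, it has a threshold in $[D/2+\tau D,\,D/2+3.5\tau D)$. The corresponding level set has density at most $8\tau$, so it occupies less than half of each group. Hence all medians are at most $D/2+3.5\tau D$. Likewise there is a threshold in $[D/2-3.5\tau D,\,D/2-\tau D)$, whose level set occupies more than half of each group. Hence all medians are at least $D/2-3.5\tau D$.
\end{proof}

\subsection{Separated Families}

\begin{lemma}\label{lem:select}
Suppose $\cX$ has a usable separation with parameters $\rho,q$ and subfamilies $\cC_1,\dots,\cC_k$, and suppose $n\ge q^{11}$. Then there are a set $V$ with $q^{-11}n\le|V|<n$, subfamilies $\cC'_s\subseteq\cC_s$, and vectors $\overline w\in\Z^V$ for $w\in\bigcup_s\cC'_s$, with the following properties.
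\begin{enumerate}
\item $\sum_s|\cC'_s|\ge q^{-5}|\cX|/2$, and $\spr(\overline w)\le16\rho^3D$ for each $w\in\bigcup_s\cC'_s$.
\item Given any $k$ instances on $V$, there is one instance on $E$ that ties $w\in\cC'_s$ at price $D$ whenever the $s$-th instance ties $\overline w$ at price $64\rho^3D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varepsilon=\rho^3$, $\kappa=\rho^{-9}$, $d=\rho n/32$, and $r=\lfloor d/(2\kappa)\rfloor$. Since $1/q\le\rho\le\tau$ and $n\ge q^{11}$, we have $\kappa\le n$ and $r\ge\rho^{10}n/128\ge q^{-11}n\ge1$.

We first choose groups. If $\rho\le1/L$, the first case of Lemma~\ref{lem:groups} applies at scale $\sigma':=\varepsilon$. Otherwise $\cX$ is $\varphi$-coverable, $\kappa<L^9\le\varphi^{-1/3}$, and $\kappa\varepsilon^2\ge\tau^{-3}\ge K^3$. The second case then applies at scale $\sigma':=\varphi$. In both cases $\sigma'\le\varepsilon$. Keep $2r\le n/(4\kappa)$ of the resulting groups and index them by a new set $P$.

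We next choose an order statistic. Let $\ell$ be uniform in $[\kappa]$, and let $\widehat w\in\Z^P$ list the $\ell$-th largest value of $w$ in each group. If some entry of $\widehat w$ exceeds the threshold $t_{\sigma',j}(w)$ and another does not, then
\[
|\mu(U_{\sigma',j}(w))-\ell/\kappa|\le\varepsilon .
\]
For each $j$ this has probability at most $2\varepsilon+1/\kappa\le3\varepsilon$. By Markov's inequality, with probability at least $1/2$ it holds for at most $6\varepsilon/\sigma'$ indices $j$. In that event,~\eqref{eq:grid} gives $\spr(\widehat w)\le8\varepsilon D$. Fix $\ell$ so that this bound holds for at least half of $\bigcup_s\cC_s$, and let $\cC'_s$ consist of the members of $\cC_s$ for which it holds. Divide $P$ into $r$ couples indexed by $V$, and put $\overline w:=\partial\widehat w$. This proves the first property.

Now take $k$ instances on $V$. Lemma~\ref{lem:difference} turns them into instances $(M_s,Q)$ of rank $r$ on $P$, all with the same $Q$. Let $S$ be the set of elements of $E$ outside the groups. At most $2r\kappa\le d$ elements have been removed. Thus, with $b:=|Z_1|$, the sets $Z_s\cap S$ have sizes in $[b-2d,b+d]$ and pairwise symmetric differences greater than $31d$. Lemma~\ref{lem:switch} gives an instance on $S\cup P$. Lift it to $E$ by Lemma~\ref{lem:order}, treating each element of $S$ as a group of size one.

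Suppose $w\in\cC'_s$ and the $s$-th instance ties $\overline w$ at price $64\rho^3D$. Then $(M_s,Q)$ ties $\widehat w$ at price $80\rho^3D$, which is at most $\pi:=\rho^2D/128$. Let $t=t_{\sigma,i}(w)$ and $U=U_{\sigma,i}(w)$, where $\sigma$ and $i$ belong to the separation. By Lemma~\ref{lem:threshold} and $\rho\le\sigma$, at most $d$ elements of $U$ have weight below $t+\pi$. Also $|U\sd Z_s|\le d$. Hence at least $b-4d$ elements of $Z_s\cap S$ have weight at least $t+\pi$, and at most $d$ elements of $S\setminus Z_s$ have weight greater than $t$. By Lemma~\ref{lem:switch}, the vector $(w|_S,\widehat w)$ is tied at price $D$. By Lemma~\ref{lem:order}, so is $w$.
\end{proof}

\section{Tying Every Weight Function}\label{sec:proof}

\subsection{The Induction}

Let $m_0:=2m^{1-\delta}+2$, so that $m_0\ge\sqrt m$. For a nonempty family $\cW$ of integer weight functions, define
\[
D(\cW):=\max_{w\in\cW}\spr(w)\qquad\text{and}\qquad\Psi(\cW):=|\cW|\cdot\max\{1,L\cdot D(\cW)\}.
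\]

\begin{lemma}\label{lem:induction}
Let $\cW$ be a nonempty family of integer weight functions on $E$, where $m_0\Psi(\cW)^\theta\le|E|\le m$. Some instance on $E$ ties at least $|\cW|\,\Psi(\cW)^{-\theta}$ members of $\cW$ at price $4D(\cW)$.
\end{lemma}

\begin{proof}
Write $n=|E|$, $D=D(\cW)$, and $\Psi=\Psi(\cW)$. The hypothesis implies $|\cW|\le\Psi\le m^A$, as Section~\ref{sec:prelim} requires. We use induction on $n$.

If $D=0$, take two copies of the uniform matroid of rank $\lfloor n/2\rfloor$ and let $w^1=0$. There are at least $2^{\lfloor n/2\rfloor}\ge T$ bases, and all are optimal. So assume $D\ge1$, and shift each function to have values in $[0,D]$.

Apply Corollary~\ref{cor:dichotomy} to $\cW$. If it gives a subfamily with a usable separation, call that subfamily $\cX$. Otherwise it gives a $\tau$-coverable subfamily. Choose couples for it by Lemma~\ref{lem:couple}, and replace each member $w$ by $\partial w+D$, which has values in $[0,2D]$. Apply Corollary~\ref{cor:dichotomy} to this new family, with $2D$ in place of $D$, and call the resulting subfamily $\cX$.

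In either situation, $\cX$ lives on a set $E'$ with $n/4\le|E'|\le n$ and has values in $[0,D']$, where $D'\le2D$. It suffices to tie $|\cW|\Psi^{-\theta}$ members of $\cX$ at price $2D$. Indeed, if couples were used, Lemma~\ref{lem:difference} then ties the corresponding members of $\cW$ at price $4D$. There are two cases.

\medskip\noindent\emph{Case 1: $\cX$ has a usable separation, and $|\cX|\ge|\cW|/8$.}
We have $q^A\le|\cX|\le\Psi$, so $|E'|\ge m_0q^{15}/4\ge q^{11}$. Apply Lemma~\ref{lem:select}. For each nonempty $\cC'_s$, let $\cW_s$ be the family of vectors $\overline w$ with $w\in\cC'_s$. Then $|\cW_s|\le q^{-A}|\cW|$ and $D(\cW_s)\le16\rho^3D'\le D$. Hence $\Psi(\cW_s)^\theta\le q^{-15}\Psi^\theta$, and
\[
|V|\ge q^{-11}m_0\Psi^\theta/4\ge m_0\Psi(\cW_s)^\theta .
\]
By induction, an instance on $V$ ties at least $|\cC'_s|\,q^{15}\Psi^{-\theta}$ members of $\cW_s$ at price $64\rho^3D'$. Use an arbitrary instance when $\cC'_s$ is empty. Lemma~\ref{lem:select} merges these into one instance on $E'$. The number of members of $\cX$ that it ties at price $D'\le2D$ is at least
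\[
\frac{q^{-5}|\cW|}{16}\cdot q^{15}\Psi^{-\theta}\ge|\cW|\Psi^{-\theta}.
\]

\medskip\noindent\emph{Case 2: couples were used, $\cX$ is $\tau$-coverable, and $|\cX|\ge|\cW|/16$.}
By Lemma~\ref{lem:couple}, the hypothesis of Lemma~\ref{lem:median} holds with $2D$ in place of $D$. We obtain a family $\cW'$ of median vectors on a set $V$, with $n/K^4\le|V|<n$ and $D(\cW')\le14\tau D$. Since $14\tau L\ge1$, we have $\Psi(\cW')\le14\tau\Psi$. By~\eqref{eq:parameters}, $\Psi(\cW')^\theta\le K^{-4}\Psi^\theta$. Thus $|V|\ge m_0\Psi(\cW')^\theta$. By induction, an instance on $V$ ties at least
\[
\frac{|\cW|}{16}\cdot K^4\Psi^{-\theta}\ge|\cW|\Psi^{-\theta}
\]
members of $\cW'$ at price $56\tau D\le2D$. Lemma~\ref{lem:order} lifts these ties to $\cX$ at the same price.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\lfloor m/2\rfloor$ disjoint couples in $[m]$, indexed by $V$. Each $\partial w$ has spread at most $4R$. Put $\Psi_0:=4LNR$. Choose $\lceil\Psi_0^\theta\ln(2N)\rceil$ disjoint blocks in $V$, each of size $\lceil m_0\Psi_0^\theta\rceil$. There is room for them: since $(NR)^{2\theta}\le m^{3\delta/4}$ and $\ln(2N)\le L^2$, their total size is at most $m^{1-\delta/4}L^{O(1)}$.

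Process the blocks in turn. Restrict the functions $\partial w$ that have not yet been tied to the current block. If any remain, the restricted family has $\Psi\le\Psi_0$, so Lemma~\ref{lem:induction} gives an instance on the block that ties at least a $\Psi_0^{-\theta}$ fraction of them. After the last block, at most $Ne^{-\ln(2N)}<1$ functions remain.

Take the direct sum of these instances, with loops on all unused elements. Every $\partial w$ has at least $T$ maximum-weight common bases in one summand, and hence in the sum. Finally, apply the construction of Lemma~\ref{lem:difference}. Its second matroid is a partition matroid. The bijection $X\mapsto\widetilde X$ between common bases satisfies $w(\widetilde X)=\partial w(X)+\sum_vw(e'_v)$. Therefore every $w\in\cW$ has at least $T=2^{m^{1-\delta}}$ maximum-weight common bases.
\end{proof}

\subsection{Random Bits}

\begin{proof}[Proof of Corollary~\ref{cor:bits}]
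The outputs of a procedure with $s$ random bits form a family of at most $2^s$ functions. If the procedure has positive success probability on every instance, this family is isolating. Corollary~\ref{cor:tu} gives $s>\frac{A}{80}\log m-\log R=\Omega(A\log m)$.

For the second part, Nelson~\cite{Nelson} proved that there are at most $2^{m^3/4}$ representable matroids on $[m]$ when $m\ge12$. Draw $m^3$ functions from $[m]$ to $\{1,\dots,2m\}$ independently and uniformly. By the Isolation Lemma, they all fail on a fixed instance with probability at most $2^{-m^3}$. A union bound over the at most $2^{m^3/2}$ instances shows that some outcome is an isolating family. Selecting one of its members takes $O(\log m)$ bits.
\end{proof}

\end{document}
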